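\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\BL}{\mathcal{BL}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\eps}{\epsilon}
\newcommand{\scalar}[1]{\langle #1 \rangle}
\newcommand{\brac}[1]{\left(#1\right)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title{Inverse Brascamp--Lieb and Gaussian Correlation\\ via a Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the symmetric inverse Brascamp--Lieb inequality of Nakamura--Tsuji, in the extended form from which E.~Milman deduced Royen's Gaussian Correlation inequality. In place of extremizing functions, self-convolutions and the Central Limit Theorem, we differentiate one explicit function of finitely many variables at its maximum point. The same idea proves the Gaussian Correlation inequality directly, for all centered convex sets. Beyond calculus and elementary convexity, only Pr\'ekopa's theorem is needed.
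\end{abstract}

\section{Introduction}

This note concerns a family of lower bounds for multilinear integrals in which centered Gaussians are the worst case. For a symmetric matrix $A$, write $q_A(x) := \frac12 \scalar{Ax,x}$ and $g_A := e^{-q_A}$. A scalar in place of a matrix stands for that multiple of the identity. A function is log-concave if it has the form $e^{-W}$ with $W : \R^n \to (-\infty,+\infty]$ convex. We fix a decomposition $\R^N = \R^{n_1} \oplus \ldots \oplus \R^{n_m}$, with coordinates $x = (x_1,\ldots,x_m)$.

\begin{thm}[Symmetric Inverse Brascamp--Lieb Inequality \cite{NT1,Milman}] \label{thm:IBL}
For $i=1,\ldots,m$, fix $c_i > 0$ and an $n_i \times n_i$ matrix $Q_i \geq 0$. Fix also \textbf{any} symmetric $N \times N$ matrix $\bar Q$. For $\bh = (h_1,\ldots,h_m)$ with $h_i \geq 0$ and $0 < \int_{\R^{n_i}} g_{Q_i} h_i < \infty$, set
\[
\BL(\bh) := \frac{\int_{\R^N} g_{\bar Q}(x) \prod_{i=1}^m h_i(x_i)^{c_i} \, dx}{\prod_{i=1}^m \brac{\int_{\R^{n_i}} g_{Q_i} h_i \, dx_i}^{c_i}} \in [0,\infty] .
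\]
If every $h_i$ is \textbf{even and log-concave}, then
\begin{equation} \label{eq:IBL}
\BL(\bh) \geq \inf \left\{ \BL(g_{A_1},\ldots,g_{A_m}) \; : \; A_i \geq 0 ,\ A_i + Q_i > 0 \right\} .
\end{equation}
\end{thm}

Gaussian saturation of upper bounds goes back to Brascamp--Lieb \cite{BL1} and Lieb \cite{Lieb}. Lower bounds were studied, under restrictions on the quadratic form, by Chen--Dafnis--Paouris \cite{CDP} and Barthe--Wolff \cite{BW}. The case $Q_i = 0$ of Theorem \ref{thm:IBL} is due to Nakamura and Tsuji \cite{NT1}. The general case is \cite[Theorem 1.1]{Milman}, where it is also shown that log-concavity cannot be dropped. Extensions to centered functions and to forward-reverse inequalities followed in \cite{NT2,MNT}. These proofs rest on repeated self-convolution and the Central Limit Theorem. Our purpose is to give a simpler, self-contained proof.

\subsection{Determinantal form}

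Throughout, Lebesgue measure on each $\R^n$ is normalized so that $\int g_1 = 1$. This multiplies both sides of (\ref{eq:IBL}) by the same constant. For $t \in \R$ and a tuple $\bP = (P_1,\ldots,P_m)$ of symmetric $n_i \times n_i$ matrices, define the block matrices
\[
Q := \bar Q - (c_1 Q_1 \oplus \ldots \oplus c_m Q_m) ~,~ M(t,\bP) := t Q + (c_1 P_1 \oplus \ldots \oplus c_m P_m) .
\]
The integral of $g_P$ is $(\det P)^{-1/2}$ if $P > 0$, and is infinite otherwise. Substituting $P_i = A_i + Q_i$, we see that the right-hand side of (\ref{eq:IBL}) equals $e^{-C}$, where
\begin{equation} \label{eq:C}
C := \sup \Big\{ \tfrac12 \log\det M(1,\bP) - \sum_{i} \tfrac{c_i}{2} \log\det P_i \; : \; P_i \geq Q_i ,\ P_i > 0 ,\ M(1,\bP) > 0 \Big\} .
\end{equation}
Thus Theorem \ref{thm:IBL} asserts that $-\log \BL(\bh) \leq C$.

\subsection{Gaussian Correlation Inequality}

Let $\gamma$ be the standard Gaussian measure on $\R^n$, and let $Z \sim \gamma$.

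\begin{thm}[Gaussian Correlation Inequality \cite{Royen,NT2}] \label{thm:GCI}
Let $K_1,K_2 \subset \R^n$ be convex sets with $\int_{K_i} x \, d\gamma(x) = 0$, for instance origin-symmetric ones. Then
\[
\gamma(K_1 \cap K_2) \geq \gamma(K_1) \, \gamma(K_2) .
\]
\end{thm}

Writing a centered Gaussian vector in $\R^N$ as $X = \Sigma^{1/2} Z$ and taking for $K_i$ intersections of symmetric slabs, we obtain the form stated in \cite[Theorem 1.4]{Milman}:
\[
\P(\max_{j \leq N} |X_j| \leq 1) \geq \P(\max_{j \leq n_1} |X_j| \leq 1) \; \P(\max_{n_1 < j \leq N} |X_j| \leq 1) .
\]
The symmetric case of Theorem \ref{thm:GCI} is due to Royen \cite{Royen} (see also \cite{LM}), following Khatri \cite{Khatri} and \v{S}id\'ak \cite{Sidak} for a slab and Pitt \cite{Pitt} for the plane. Milman \cite{Milman} found that it follows from Theorem \ref{thm:IBL}, and Nakamura and Tsuji \cite{NT2} then obtained the centered case.

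Our method is easiest to describe in this setting, where it does not pass through Theorem \ref{thm:IBL}. For a convex function $W$ and $t \geq 1$, consider
\begin{equation} \label{eq:Phi}
\Phi_t W(a) := -\log \inf_{\theta \in \R^n} \E \exp\brac{\scalar{\theta,Z} - W(a + Z/\sqrt{t})} .
\end{equation}
Without the infimum, this is the logarithm of a heat flow, and its evolution equation contains the square of the gradient. The infimum removes that term: $\partial_t \Phi_t W$ depends only on $t$ and the Hessian of $\Phi_t W$, and $-\partial_t \Phi_t W$ is a \emph{subadditive} function of this Hessian. Since $\Phi_t W \to W$ as $t \to \infty$, the maximum principle gives
\[
\Phi_t(W_1 + W_2) \leq \Phi_t W_1 + \Phi_t W_2 .
\]
At $t = 1$ and $a = 0$, this is the correlation inequality. The complete proof is in Section \ref{sec:GCI}, which can be read immediately after Lemma \ref{lem:main}. For Theorem \ref{thm:IBL}, we replace $t$ by a tuple of matrices, and let the maximum point dictate the direction in which to differentiate.

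\section{Proof of Theorem \ref{thm:IBL}} \label{sec:IBL}

We use Pr\'ekopa's theorem \cite{Prekopa}: if $F(a,y)$ is log-concave on $\R^n \times \R^n$ and integrable in $y$ for every $a$, then $a \mapsto \int F(a,y) \, dy$ is log-concave.

Call a continuous function $U : \R^n \to \R$ \emph{coercive} if $\liminf_{|x| \to \infty} U(x)/|x|^2 > 0$. Given $V$, the symmetric matrices $B$ for which $V + q_B$ is coercive form an open set. For such $B$, define
\[
\Gamma_B V(a) := -\log \inf_{\theta \in \R^n} \int_{\R^n} e^{\scalar{\theta,y} - V(a+y) - q_B(y)} \, dy .
\]
The following properties are classical (see Section \ref{sec:compare}); we include the proof.

\begin{lemma} \label{lem:main}
The function $\Gamma_B V(a)$ is smooth in $(a,B)$, and $H := \nabla^2 \Gamma_B V(a) + B$ is positive-definite. Moreover, for all symmetric matrices $R$ and $A$:
\begin{enumerate}[(i)]
\item $\frac{d}{ds}\big|_{s=0} \, \Gamma_{B + sR} V(a) = \frac12 \tr(R H^{-1})$.
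\item If $V - q_A$ is convex and $A + B > 0$, then
\[
H \geq A + B \quad \text{and} \quad \Gamma_B V(a) \geq V(a) + \tfrac12 \log\det(A+B) .
\]
\item If $V - q_A$ is concave, then $A + B > 0$ and both inequalities in (ii) are reversed.
\end{enumerate}
\end{lemma}

\begin{proof}
Substituting $x = a+y$ and shifting $\theta$ by $Ba$, we obtain a Legendre transform:
\[
\Gamma_B V(a) + q_B(a) = \sup_\theta \, \{ \scalar{\theta,a} - \Lambda_B(\theta) \} ~,~ \Lambda_B(\theta) := \log \int e^{\scalar{\theta,x} - V(x) - q_B(x)} \, dx .
\]
Let $\mu$ be the probability measure with density proportional to the last integrand. By coercivity $\Lambda_B(\theta)$ is smooth in $(\theta,B)$. Its gradient in $\theta$ is the mean of $\mu$, and its Hessian is $\Cov(\mu) > 0$. It is superlinear in $\theta$, because the integrand is positive everywhere. The supremum is therefore attained at the unique $\theta$ for which $\mu$ has mean $a$, and this $\theta$ is smooth in $(a,B)$ by the implicit function theorem. Since $\theta$ is a critical point, it may be held fixed when taking first derivatives of the supremum. Differentiating in $a$ gives $\nabla (\Gamma_B V + q_B)(a) = \theta$, whence $H = \Cov(\mu)^{-1}$. Differentiating in $B$ in the direction $R$ gives $\int q_R \, d\mu - q_R(a) = \frac12 \tr(R \Cov(\mu))$, which is (i).

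Now put $W := V - q_A$. Shifting $\theta$ by $Aa$ in the definition of $\Gamma_B V$, we have
\[
\Gamma_B V(a) - q_A(a) = \sup_\theta \Psi(a,\theta) ~,~ \Psi(a,\theta) := -\log \int e^{\scalar{\theta,y} - W(a+y) - q_{A+B}(y)} \, dy .
\]
In case (ii), each $\Psi(\cdot,\theta)$ is convex by Pr\'ekopa's theorem, and hence so is their supremum. This means that $H \geq A+B$. If $p$ is a subgradient of $W$ at $a$, then $W(a+y) \geq W(a) + \scalar{p,y}$, and so $\Psi(a,p) \geq W(a) + \frac12 \log\det(A+B)$.

In case (iii), choose $p$ with $W(a+y) \leq W(a) + \scalar{p,y}$ for all $y$. As $W + q_{A+B}$ is coercive, this forces $A+B > 0$. It also gives, for every $\theta$,
\[
\Psi(a,\theta) \leq W(a) - \log \int e^{\scalar{\theta - p,y} - q_{A+B}(y)} \, dy \leq W(a) + \tfrac12 \log\det(A+B) .
\]
Finally, the exponent defining $\Psi$ is convex in $(a,\theta)$ for each $y$, so $\Psi$ is jointly concave by H\"older's inequality. Its supremum over $\theta$ is thus concave in $a$, which means that $H \leq A+B$.
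\end{proof}

We may assume that $C < \infty$. The proof of Theorem \ref{thm:IBL} has three steps:
\begin{enumerate}
\item We reduce to the case where $-\log h_i$ has bounded second derivatives.
\item We embed $-\log \BL(\bh)$, up to a small perturbation, in a finite-dimensional family $D$ which is at most $C$ at infinity.
\item We show that $D$ has no maximum point, so that $D \leq C$ everywhere.
\end{enumerate}

\paragraph{Step 1.} We claim that it suffices to treat $h_i = e^{-W_i}$, where, for some $k > 0$,
\begin{equation} \label{eq:regular}
\begin{gathered}
W_i : \R^{n_i} \to \R \text{ is even and convex}, \quad W_i - q_k \text{ is concave}, \\
V(x) := q_{\bar Q}(x) + \textstyle\sum_i c_i W_i(x_i) \text{ is coercive}.
\end{gathered}
\end{equation}
Indeed, by truncation and monotone convergence, we may assume that $h_i = e^{-U_i}$ vanishes outside the centered ball of radius $r$. Being even and convex, $U_i$ is minimal at $0$. Consider the Moreau envelope
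\[
W_i(x) := \inf_y \big\{ U_i(y) + \tfrac{k}{2} |x-y|^2 \big\} \geq U_i(0) + \tfrac{k}{2} (|x| - r)_+^2 .
\]
It is finite, even and convex, and $W_i - q_k$ is an infimum of affine functions. The lower bound makes $V$ coercive for large $k$, so (\ref{eq:regular}) holds. As $k \to \infty$, $W_i$ increases to $U_i$ off the boundary of the convex set $\{U_i < \infty\}$, hence almost everywhere. By dominated convergence $\BL(e^{-W_1},\ldots,e^{-W_m}) \to \BL(\bh)$, which proves the claim.

\paragraph{Step 2.} Fix $\eps > 0$, and set $V_i := W_i + q_{Q_i + \eps}$ and $L := k + \eps + \max_i \|Q_i\|$. Then $V_i - q_{Q_i+\eps}$ is convex, $V_i - q_L$ is concave, and
\begin{equation} \label{eq:V}
V(x) = q_Q(x) + \sum_i c_i V_i(x_i) - \frac{\eps}{2} \sum_i c_i |x_i|^2 .
\end{equation}
Let $\kappa := N - \sum_i c_i n_i$, and consider the closed convex cone
\[
\K := \{ (t,\bB) \; : \; t \geq 0 ,\ \ t (Q_i + \eps) \leq B_i \leq t L \text{ for all } i ,\ \ M(t,\bB) \geq 0 \} .
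\]
By Lemma \ref{lem:main}, the following function is defined and smooth near $\R^N \times \K$:
\[
D(a,t,\bB) := \Gamma_{M(t,\bB)} V(a) - \sum_i c_i \Gamma_{B_i} V_i(a_i) - q_Q(a) - \frac{\kappa}{2} \log(1+t) - \frac{\eps}{1+t} .
\]
We claim that on $\R^N \times \K$,
\begin{equation} \label{eq:infinity}
D(a,t,\bB) \leq C - \frac{\eps}{2} \sum_i c_i |a_i|^2 + \frac{L \sum_i c_i n_i}{2 \eps (1+t)} .
\end{equation}
To see this, put $P_i := (L + B_i)/(1+t) \geq Q_i + \eps$. By (\ref{eq:V}), $V - q_A$ is concave for $A = M(1,(L,\ldots,L))$, and $A + M(t,\bB) = (1+t) M(1,\bP)$. Lemma \ref{lem:main} (iii) therefore gives $M(1,\bP) > 0$ and
\[
\Gamma_{M(t,\bB)} V(a) \leq V(a) + \tfrac12 \log\det\big( (1+t) M(1,\bP) \big) .
\]
Next, $Q_i + \eps + B_i \geq \eps(1+t)$, and hence $L + B_i \leq \big(1 + \frac{L}{\eps(1+t)}\big) (Q_i + \eps + B_i)$. So by Lemma \ref{lem:main} (ii),
\begin{align*}
\Gamma_{B_i} V_i(a_i) & \geq V_i(a_i) + \tfrac12 \log\det(Q_i + \eps + B_i) \\
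& \geq V_i(a_i) + \tfrac12 \log\det\big((1+t) P_i\big) - \frac{L n_i}{2\eps(1+t)} .
\end{align*}
Insert these bounds into $D$. The terms in $\log(1+t)$ cancel, and (\ref{eq:infinity}) follows from (\ref{eq:V}) and the definition (\ref{eq:C}) of $C$.

\paragraph{Step 3.} Suppose that $D > C$ somewhere on $\R^N \times \K$. By (\ref{eq:infinity}), the sets $\{ D \geq C + \eta \}$ with $\eta > 0$ are compact, so $D$ attains its maximum at some $(a,t,\bB)$. Set
\[
H := \nabla^2 \Gamma_{M(t,\bB)} V(a) + M(t,\bB) ~,~ H_i := \nabla^2 \Gamma_{B_i} V_i(a_i) + B_i ~,~ \bH := (H_1,\ldots,H_m) .
\]
The second-derivative test $\nabla_a^2 D \leq 0$ says precisely that
\begin{equation} \label{eq:test}
H \leq M(1+t,\bH) .
\end{equation}
In particular $M(1+t,\bH) > 0$. In addition, by Lemma \ref{lem:main} (ii) and (iii),
\[
(1+t)(Q_i + \eps) \leq Q_i + \eps + B_i \leq H_i \leq L + B_i \leq (1+t) L .
\]
Thus $(1+t,\bH) \in \K$, and so the ray $(t,\bB) + s (1+t,\bH)$, $s \geq 0$, stays in $\K$. By Lemma \ref{lem:main} (i) and (\ref{eq:test}), the derivative of $D$ along this ray at $s=0$ is
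\[
\frac12 \tr\big( M(1+t,\bH) H^{-1} \big) - \frac12 \sum_i c_i n_i - \frac{\kappa}{2} + \frac{\eps}{1+t} \geq \frac{N - \sum_i c_i n_i - \kappa}{2} + \frac{\eps}{1+t} > 0 .
\]
This contradicts maximality. Hence $D \leq C$, and in particular $D(0,0,\mathbf{0}) \leq C$:
\[
\Gamma_0 V(0) - \sum_i c_i \Gamma_0 V_i(0) \leq C + \eps .
\]
Since $V$ and $V_i$ are even, the infima defining these terms are attained at $\theta = 0$. Therefore
\[
\int_{\R^N} e^{-V} \geq e^{-C-\eps} \prod_i \brac{\int_{\R^{n_i}} g_{Q_i + \eps} \, h_i}^{c_i} .
\]
Letting $\eps \to 0$ gives $\BL(\bh) \geq e^{-C}$, and Theorem \ref{thm:IBL} is proved. \qed

\section{Proof of Theorem \ref{thm:GCI}} \label{sec:GCI}

Here a scalar parameter $t \geq 1$ suffices. The function in (\ref{eq:Phi}) is $\Phi_t W = \Gamma_t W - \frac{n}{2} \log t$. For convex $W : \R^n \to \R$, Lemma \ref{lem:main} (i) and (ii) give $\Phi_t W \geq W$, $\nabla^2 \Phi_t W \geq 0$ and
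\begin{equation} \label{eq:flow}
\partial_t \Phi_t W = -\frac{1}{2t} F_t(\nabla^2 \Phi_t W) ~,~ F_t(S) := n - t \tr (S+t)^{-1} = \tr\big( S (S+t)^{-1} \big) .
\end{equation}
Matrix inversion reverses the order of positive-definite matrices. So if $S,S_1,S_2 \geq 0$ and $S \leq S_1 + S_2$, then
\begin{equation} \label{eq:subadditive}
F_t(S) \leq F_t(S_1 + S_2) = \sum_{i=1}^2 \tr\big( S_i (S_1 + S_2 + t)^{-1} \big) \leq F_t(S_1) + F_t(S_2) .
\end{equation}

We may assume that $\gamma(K_i) > 0$. Fix $k,\eps > 0$ and let $W_i := \frac{k}{2} \dist(\cdot,K_i)^2$. This function is convex, and $W_i - q_k$ is an infimum of affine functions, hence concave. On $\R^n \times [1,\infty)$, define
\[
D(a,t) := \Phi_t(W_1 + W_2)(a) - \Phi_t(W_1 + q_\eps)(a) - \Phi_t(W_2 + q_\eps)(a) - \frac{\eps}{t} .
\]
By Lemma \ref{lem:main} (iii), $\Phi_t(W_1+W_2) \leq W_1 + W_2 + \frac{n}{2} \log(1 + 2k/t)$, and so
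\[
D(a,t) \leq \frac{nk}{t} - \eps |a|^2 .
\]
If $D$ were positive somewhere, it would therefore attain its maximum at some $(a,t)$. At this point, the Hessians $S,S_1,S_2 \geq 0$ of the three $\Phi_t$ terms satisfy $S \leq S_1 + S_2$, and $\partial_t D \leq 0$. But by (\ref{eq:flow}) and (\ref{eq:subadditive}),
\[
\partial_t D = \frac{F_t(S_1) + F_t(S_2) - F_t(S)}{2t} + \frac{\eps}{t^2} > 0 .
\]
Hence $D \leq 0$. We evaluate this at $(a,t) = (0,1)$, take $\theta = 0$ in the first term, and use $W_i = 0$ on $K_i$ in the other two:
\[
\int e^{-W_1 - W_2} \, d\gamma \geq e^{-\eps} \prod_{i=1}^2 \inf_\theta \int_{K_i} e^{\scalar{\theta,x} - \frac{\eps}{2}|x|^2} \, d\gamma(x) \geq e^{-\eps} \prod_{i=1}^2 \gamma(K_i) \, e^{-\frac{\eps n}{2\gamma(K_i)}} .
\]
The last step is Jensen's inequality, with $\int_{K_i} x \, d\gamma = 0$ and $\int_{K_i} |x|^2 d\gamma \leq n$. Let $\eps \to 0$ and then $k \to \infty$. The left-hand side tends to $\gamma(\overline{K_1} \cap \overline{K_2})$, which equals $\gamma(K_1 \cap K_2)$ because boundaries of convex sets are null. \qed

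\section{Comparison with earlier approaches} \label{sec:compare}

\subsection{Self-convolution}

The proof of Theorem \ref{thm:IBL} in \cite{NT1,Milman} first produces a minimizer of $\BL$ in a regularized class of functions, using the Arzel\`a--Ascoli theorem. It then shows that the class is stable under convolution and that self-convolution preserves minimizers. Finally it passes to a Gaussian by the Central Limit Theorem and removes the regularization. The forward-reverse theorem of \cite{MNT} also relies on self-convolution and the Central Limit Theorem. A short entropic argument is given by Courtade and Wang \cite{CW} for the Blaschke--Santal\'o-type inequalities of \cite{NT1}.

Of these ingredients, we retain only the idea of regularizing from both sides. Compactness is used in finite dimensions alone, and Gaussians enter simply as the paraboloids which touch the potentials in Lemma \ref{lem:main}. Log-concavity, through Lemma \ref{lem:main} (ii), gives the bound at infinity and keeps the ray of Step 3 inside $\K$. Evenness serves only to identify $\Gamma_0 V_i(0)$ at the end. The signature of $Q$ is irrelevant because the positivity we need is supplied by (\ref{eq:test}).

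\subsection{Royen's proof}

Royen \cite{Royen,LM} reduces to cubes and interpolates the covariance matrix. He differentiates the Laplace transform of the squared coordinates, expands the result in principal minors, and recognizes the terms by means of a multivariate Gamma density, which has to be constructed. Section \ref{sec:GCI} works directly with the convex sets, and its only algebraic input is the line (\ref{eq:subadditive}). Dividing that line by $t$ and integrating over $[1,\infty)$ gives $\det(1 + S_1 + S_2) \leq \det(1+S_1) \det(1+S_2)$, so it is an infinitesimal version of the determinant inequality behind Milman's deduction. We do not address the equality cases, nor Royen's monotonicity in the covariance and his extension to Gamma distributions.

\subsection{Sources of the method}

The function $\Gamma_B V$ is known in physics as the effective average action, and Lemma \ref{lem:main} (i) is the finite-dimensional case of Wetterich's equation \cite{Wetterich}; see \cite{Ziebell} for a rigorous treatment in infinite dimensions. The bounds on $H = \Cov(\mu)^{-1}$ are the Brascamp--Lieb variance inequality \cite{BL2} for linear functions and the Cram\'er--Rao inequality, a pair used together by Chewi and Pooladian \cite{CP}. Increasing a Gaussian tilt in the direction of the inverse covariance, as in Step 3, is borrowed from Eldan's stochastic localization \cite{Eldan}. Proving Gaussian inequalities by a parabolic maximum principle follows Borell \cite{Borell} and Barthe--Huet \cite{BH}, who applied it to the heat flow. The subadditivity in (\ref{eq:subadditive}) is a special case of Rotfel'd's trace inequality \cite{Rotfeld}. Correlation inequalities with barycentric corrections have been deduced from the centered one by Ammari \cite{Ammari}; here it is a corrected inequality that propagates along the flow. To our knowledge, what is new is the observation that the maximum principle for Wetterich's equation proves Theorems \ref{thm:IBL} and \ref{thm:GCI}.

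\begin{thebibliography}{99}

\bibitem{Ammari}
B.~Ammari. Sharp Gaussian Brunn--Minkowski inequalities. arXiv:2611.22749, 2026.

\bibitem{BH}
F.~Barthe and N.~Huet. On Gaussian Brunn--Minkowski inequalities. \emph{Studia Math.}, 191(3):283--304, 2009.

\bibitem{BW}
F.~Barthe and P.~Wolff. Positive Gaussian kernels also have Gaussian minimizers. \emph{Mem. Amer. Math. Soc.}, 276(1359), 2022.

\bibitem{Borell}
C.~Borell. The Ehrhard inequality. \emph{C. R. Math. Acad. Sci. Paris}, 337(10):663--666, 2003.

\bibitem{BL1}
H.~J. Brascamp and E.~H. Lieb. Best constants in Young's inequality, its converse, and its generalization to more than three functions. \emph{Advances in Math.}, 20(2):151--173, 1976.

\bibitem{BL2}
H.~J. Brascamp and E.~H. Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.}, 22(4):366--389, 1976.

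\bibitem{CDP}
W.-K. Chen, N.~Dafnis, and G.~Paouris. Improved H\"older and reverse H\"older inequalities for Gaussian random vectors. \emph{Adv. Math.}, 280:643--689, 2015.

\bibitem{CP}
S.~Chewi and A.-A. Pooladian. An entropic generalization of Caffarelli's contraction theorem via covariance inequalities. \emph{C. R. Math. Acad. Sci. Paris}, 361:1471--1482, 2023.

\bibitem{CW}
T.~A. Courtade and E.~Wang. Generalized Blaschke--Santal\'o-type inequalities, without symmetry restrictions. arXiv:2509.08998, 2025.

\bibitem{Eldan}
R.~Eldan. Thin shell implies spectral gap up to polylog via a stochastic localization scheme. \emph{Geom. Funct. Anal.}, 23(2):532--569, 2013.

\bibitem{Khatri}
C.~G. Khatri. On certain inequalities for normal distributions and their applications to simultaneous confidence bounds. \emph{Ann. Math. Statist.}, 38:1853--1867, 1967.

\bibitem{LM}
R.~Lata{\l}a and D.~Matlak. Royen's proof of the Gaussian correlation inequality. In \emph{Geometric aspects of functional analysis}, Lecture Notes in Math. 2169, pages 265--275. Springer, 2017.

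\bibitem{Lieb}
E.~H. Lieb. Gaussian kernels have only Gaussian maximizers. \emph{Invent. Math.}, 102(1):179--208, 1990.

\bibitem{Milman}
E.~Milman. Gaussian correlation via inverse Brascamp--Lieb. arXiv:2501.11018, 2025.

\bibitem{MNT}
E.~Milman, S.~Nakamura, and H.~Tsuji. The Gaussian conjugate Rogers--Shephard inequality. arXiv:2602.07981, 2026.

\bibitem{NT1}
S.~Nakamura and H.~Tsuji. A generalized Legendre duality relation and Gaussian saturation. arXiv:2409.13611, 2024.

\bibitem{NT2}
S.~Nakamura and H.~Tsuji. The Gaussian correlation inequality for centered convex sets and the case of equality. arXiv:2504.04337, 2025.

\bibitem{Pitt}
L.~D. Pitt. A Gaussian correlation inequality for symmetric convex sets. \emph{Ann. Probab.}, 5(3):470--474, 1977.

\bibitem{Prekopa}
A.~Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)}, 34:335--343, 1973.

\bibitem{Rotfeld}
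S.~Yu. Rotfel'd. The singular numbers of the sum of completely continuous operators. In \emph{Topics in Mathematical Physics}, volume 3, pages 73--78. Consultants Bureau, 1969.

\bibitem{Royen}
T.~Royen. A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions. \emph{Far East J. Theor. Stat.}, 48(2):139--145, 2014.

\bibitem{Sidak}
Z.~\v{S}id\'ak. Rectangular confidence regions for the means of multivariate normal distributions. \emph{J. Amer. Statist. Assoc.}, 62:626--633, 1967.

\bibitem{Wetterich}
C.~Wetterich. Exact evolution equation for the effective potential. \emph{Phys. Lett. B}, 301(1):90--94, 1993.

\bibitem{Ziebell}
J.~Ziebell. Wetterich's equation and its boundary conditions for Radon measures on locally convex spaces. arXiv:2512.01742, 2025.

\end{thebibliography}

\end{document}
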